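\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{result}[theorem]{Result}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\disk}{\mathbb{D}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Res}{\mathrm{Res}}

\begin{document}

\title[Proper maps onto symmetric products: a short proof]{A short proof that
proper holomorphic maps onto symmetric products of a Riemann surface split}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Proper holomorphic maps, Riemann surfaces, symmetric product, resultant}
\subjclass[2020]{Primary 32H35; Secondary 32Q45}

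\begin{abstract}
We give a short proof of the theorem of Bharali, Biswas, Divakaran and
Janardhanan that a proper holomorphic map from a product of $n$ non-compact
Riemann surfaces to the $n$-fold symmetric product of a bordered Riemann surface
$Y$ is induced by proper maps of the factors onto $Y$. The proof consists of
applying the maximum principle to a resultant. It allows the factors to be
arbitrary non-compact Riemann surfaces and $Y$ to be any relatively compact
domain in a non-compact Riemann surface. We also give a brief proof of the
complete hyperbolicity of the symmetric products of every such $Y$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A classical theorem of Remmert and Stein \cite{RS} says that a proper holomorphic
map between two products of $n$ bounded planar domains acts on each variable
separately. The same rigidity is seen when the target is a symmetric product.
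This was discovered for the disk by Edigarian \cite{E} and Edigarian--Zwonek
\cite{EZ}, and was extended to bounded planar domains by Chakrabarti--Gorai
\cite[Theorem~1.2]{CG}. For Riemann surfaces, one has the following theorem of
Bharali, Biswas, Divakaran and Janardhanan. Here $\Sym^n(Y)$ is the $n$-fold
symmetric product of $Y$, and $\langle y_1,\dots,y_n\rangle$ is the unordered
$n$-tuple with \emph{entries} $y_1,\dots,y_n$. All Riemann surfaces in this paper
are connected.

\begin{result}[{\cite[Theorem~1.5]{BBDJ}}]\label{r:bbdj}
Suppose that each of $X_1,\dots,X_n$ is a non-compact Riemann surface that is the
complement of a non-empty indiscrete set in a compact Riemann surface. Suppose
that $Y$ is the complement, in a compact Riemann surface $S$, of a non-empty
finite union of pairwise disjoint closed disks with $\mathcal{C}^2$-smooth
boundaries. Then every proper holomorphic map
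$X_1\times\dots\times X_n\to\Sym^n(Y)$ has the form
$x\mapsto\langle F_1(x_1),\dots,F_n(x_n)\rangle$, where the maps $F_j:X_j\to Y$
are proper and holomorphic.
\end{result}

Our purpose is to give a simpler proof of this result. Neither the
compactifications of the $X_j$ nor the smoothness of $\partial Y$ plays any role
in that proof, so what we establish is:

\begin{theorem}\label{t:main}
Let $X_1,\dots,X_n$ and $W$ be non-compact Riemann surfaces, and let $Y$ be a
relatively compact domain in $W$. If
$F:X_1\times\dots\times X_n\to\Sym^n(Y)$ is a proper holomorphic map, then there
are proper holomorphic maps $F_j:X_j\to Y$, $j=1,\dots,n$, such that
\[
  F(x_1,\dots,x_n)=\langle F_1(x_1),\dots,F_n(x_n)\rangle
  \quad\forall (x_1,\dots,x_n)\in X_1\times\dots\times X_n.
\]
\end{theorem}

To recover Result~\ref{r:bbdj}, take $W=S\setminus\{q\}$, where $q$ is an
interior point of one of the excised disks. Taking $W=\C$ recovers the planar
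results. As in \cite{CG,BBDJ}, one deduces the structure of proper maps between
two symmetric products.

\begin{corollary}\label{c:sym}
Let $X$ be a non-compact Riemann surface and let $Y$ be as in
Theorem~\ref{t:main}. Every proper holomorphic map $\Sym^n(X)\to\Sym^n(Y)$ has
the form
$\langle x_1,\dots,x_n\rangle\mapsto\langle\phi(x_1),\dots,\phi(x_n)\rangle$
for some proper holomorphic map $\phi:X\to Y$.
\end{corollary}

Let us explain what is borrowed from earlier proofs and what is different. The
arguments in \cite{EZ,CG,BBDJ} start, after Remmert--Stein, by letting one
variable $t$ tend to the boundary and passing to a limit of the maps
$F(t,\cdot)$. The values of the limit map turn out to have a common entry
$p\in\partial Y$; see \cite[Proposition~5.2]{BBDJ}. We start from the same
observation. The difficulty is that $p$ depends on the sequence along which the
limit is taken, so it must be eliminated before anything can be said about $F$
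in the interior. The papers cited do this by differentiating, solving for $p$ by
Cramer's rule, and differentiating again. To work on Riemann surfaces,
\cite{BBDJ} also needs:
\begin{itemize}
  \item the tautness of $\Sym^n(Y)$, obtained from peak functions that are
  constructed by solving a $\overline{\partial}$-problem;
  \item Rad\'o's theorem, to exploit the resulting boundary identities; and
  \item continuation along paths, together with extension theorems of Kiernan
  and Kodama, to pass from local maps to global ones.
\end{itemize}
We use none of these. Our argument has two ingredients:
\begin{itemize}
  \item[$(i)$] We compare just two values $F(t,z)$ and $F(t,w)$, and eliminate
  $p$ by taking their \emph{resultant}. This is a holomorphic function of $t$
  that tends to zero at infinity, so it vanishes identically. At a generic point
  it factors, and this gives the splitting of $F$ near that point.
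  \item[$(ii)$] The unordered $n$-tuples with $n-1$ prescribed entries form a
  closed copy of $Y$ in $\Sym^n(Y)$. Hence the identity theorem alone makes the
  local splitting global.
\end{itemize}
To our knowledge, $(i)$ has not been applied to this problem before. For planar
$Y$, the device in $(ii)$ is used for a different purpose by Zwonek
\cite[Section~3.2]{Z}.

The other theorem of \cite{BBDJ}, namely Theorem~1.4 there, states that
$\Sym^n(Y)$ is Kobayashi complete when $Y$ is as in Result~\ref{r:bbdj}. Zwonek
\cite{Z} has simplified and generalized it. We have no need of this theorem, but
the functions introduced in Section~\ref{s:prelim} yield it in a few lines, in
the following form.

\begin{theorem}\label{t:complete}
If $Y$ is a relatively compact domain in a non-compact Riemann surface $W$, then
$\Sym^n(Y)$ is Kobayashi complete, and so taut, for every $n\geq1$.
\end{theorem}

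\section{Preliminaries about symmetric products}\label{s:prelim}

Let $W$ be a Riemann surface. We recall the basic properties of the
$n$-dimensional complex manifold $\Sym^n(W)$; see \cite[Appendix~V]{Wh}. The
quotient map $\pi:W^n\to\Sym^n(W)$ is proper and holomorphic. It is locally
biholomorphic over the points with $n$ distinct entries, and these points form
the complement of a nowhere dense analytic set. By Riemann's removable
singularities theorem, a symmetric holomorphic function on $W^n$ thus descends to
a holomorphic function on $\Sym^n(W)$. In the same way, a holomorphic function on
$W^n\times W^n$ that is symmetric in each of the two groups of variables descends
to $\Sym^n(W)\times\Sym^n(W)$.

Besides Montel's theorem, the maximum principle, the identity theorem and the
rank theorem, the proof of Theorem~\ref{t:main} uses two textbook results.

\begin{result}[Hurwitz's theorem]\label{r:hurwitz}
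On a connected complex manifold, a locally uniform limit of zero-free holomorphic
functions is either zero-free or identically zero.
\end{result}

\begin{result}[a case of the Weierstrass theorem; see
{\cite[Theorem~26.5]{Fo}}]\label{r:weier}
For each point $p$ of a non-compact Riemann surface, there is a holomorphic
function $\chi_p$ on that surface with a simple zero at $p$ and no other zeros.
\end{result}

From now on, $Y\Subset W$ are as in Theorem~\ref{t:main}. The open set
$\Sym^n(Y)$ lies in the compact set $K:=\pi(\overline{Y}^{\,n})\subset\Sym^n(W)$,
and every point of $K\setminus\Sym^n(Y)$ has an entry in $\partial Y$. For
$p\in\partial Y$, put
\[
  N_p(\langle y_1,\dots,y_n\rangle):=\chi_p(y_1)\cdots\chi_p(y_n).
\]
This holomorphic function on $\Sym^n(W)$ vanishes exactly at the points having
$p$ as an entry. In particular, it is \emph{bounded and zero-free on
$\Sym^n(Y)$}.

Finally, fix a non-constant holomorphic function $\chi$ on $W$ (any $\chi_p$ will
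do), and define the \emph{resultant}
\[
  \Res\big(\langle\alpha_1,\dots,\alpha_n\rangle,
           \langle\beta_1,\dots,\beta_n\rangle\big)
  :=\prod_{i,k=1}^n\big(\chi(\alpha_i)-\chi(\beta_k)\big).
\]
It is holomorphic on $\Sym^n(W)\times\Sym^n(W)$, and it vanishes whenever its two
arguments have an entry in common.

\section{Technical propositions}\label{s:technical}

The two statements of this section supply the ingredients $(ii)$ and $(i)$,
respectively.

\begin{lemma}\label{l:embed}
Given $b_2,\dots,b_n\in Y$, the map
$\iota(y):=\langle y,b_2,\dots,b_n\rangle$ is a biholomorphism of $Y$ onto a
closed complex submanifold of $\Sym^n(Y)$.
\end{lemma}

\begin{proof}
The map $\iota$ is holomorphic and injective, and it is proper because
$\pi:Y^n\to\Sym^n(Y)$ is. It is also an immersion. Indeed, for $p\in Y$, the
holomorphic function $\langle y_1,\dots,y_n\rangle\mapsto\sum_i\chi_p(y_i)$ pulls
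back under $\iota$ to $\chi_p$ plus a constant, and $d\chi_p\neq0$ at $p$.
\end{proof}

\begin{proposition}\label{p:res}
Let $T$ be a non-compact Riemann surface, $Z$ a connected complex manifold, and
$F:T\times Z\to\Sym^n(Y)$ a proper holomorphic map. Then
\[
  \Res\big(F(t,z),F(t,w)\big)=0\quad\forall t\in T,\ \forall z,w\in Z.
\]
\end{proposition}

\begin{proof}
Fix $z,w\in Z$, and consider the holomorphic function
$r(t):=\Res\big(F(t,z),F(t,w)\big)$ on $T$.

Let $\{t_\nu\}$ be a sequence that leaves every compact subset of $T$. After
passing to a subsequence, we have
\[
  F(t_\nu,z)\to A\in K\qquad\text{and}\qquad F(t_\nu,w)\to B\in K.
\]
Since $F$ is proper, $A\notin\Sym^n(Y)$, so $A$ has an entry $p\in\partial Y$.
The functions $N_p(F(t_\nu,\cdot))$ are zero-free and uniformly bounded on $Z$.
By Montel's theorem, a further subsequence converges locally uniformly to a
function $u$. As $u(z)=N_p(A)=0$, Hurwitz's theorem gives $u\equiv0$. Thus
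$N_p(B)=u(w)=0$, which means that $p$ is an entry of $B$ as well. Along this
subsequence, therefore,
\[
  r(t_\nu)\to\Res(A,B)=0.
\]

As $\{t_\nu\}$ was arbitrary, $r$ tends to $0$ at infinity in $T$. Hence $|r|$
attains its maximum, so $r$ is constant. Since $T$ is non-compact, the constant
is $0$.
\end{proof}

\section{The proof of Theorem~\ref{t:main}}\label{s:main}

\begin{proof}[The proof of Theorem~\ref{t:main}]
There is nothing to prove if $n=1$. Let $n\geq2$, and write
$X:=X_1\times\dots\times X_n$.
\smallskip

\noindent\textbf{Step 1.} \emph{Splitting $F$ near a generic point.}

\noindent
The fibres of $F$ are compact analytic subsets of $X$. Holomorphic functions
separate the points of $X$, by Result~\ref{r:weier}, so these fibres are finite
by the maximum principle. By the rank theorem, $F$ is therefore locally
biholomorphic on some non-empty open set. Pick a point $a=(a_1,\dots,a_n)$ of
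this set such that $F(a)$ has $n$ distinct entries. Composing $F$ with a local
inverse of $\pi$, we get
\[
  F=\langle f_1,\dots,f_n\rangle\quad\text{on }U=U_1\times\dots\times U_n,
\]
where $U_j$ is a small disk about $a_j$ and $(f_1,\dots,f_n):U\to Y^n$ is locally
biholomorphic. In particular, no $f_i$ is constant.

Fix $j$. Write the points of $X$ as $(t,z)$, with $t\in X_j$ and
$z\in\prod_{l\neq j}X_l$, and put $U':=\prod_{l\neq j}U_l$. By
Proposition~\ref{p:res},
\[
  \prod_{i,k=1}^n\big(\chi(f_i(t,z))-\chi(f_k(t,w))\big)=0
  \quad\forall (t,z,w)\in U_j\times U'\times U'.
\]
Since $U_j\times U'\times U'$ is connected, one of the factors vanishes
identically. For the corresponding index $i=i(j)$, the function $\chi(f_i(t,z))$
is thus independent of $z$. The fibres of $\chi$ are discrete and $U'$ is
connected, so $f_i(t,z)$ itself is independent of $z$. That is, $f_{i(j)}$ is a
function of $x_j$ alone.

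If $i(j)=i(l)$ for some $l\neq j$, then $f_{i(j)}$ would be constant. So
$j\mapsto i(j)$ is a permutation, and after renumbering the $f_i$ we have
\begin{equation}\label{e:local}
  F(x)=\langle f_1(x_1),\dots,f_n(x_n)\rangle\quad\forall x\in U.
\end{equation}

\noindent\textbf{Step 2.} \emph{Extending $f_1,\dots,f_n$.}

\noindent
Put $b_l:=f_l(a_l)$, $l=1,\dots,n$. For each $j$, define holomorphic maps
$s_j:X_j\to\Sym^n(Y)$ and $\iota_j:Y\to\Sym^n(Y)$ by
\begin{align*}
  s_j(t)&:=F(a_1,\dots,a_{j-1},t,a_{j+1},\dots,a_n),\\
  \iota_j(y)&:=\langle b_1,\dots,b_{j-1},y,b_{j+1},\dots,b_n\rangle.
\end{align*}
By \eqref{e:local}, $s_j=\iota_j\circ f_j$ on $U_j$. By Lemma~\ref{l:embed},
$\iota_j(Y)$ is a closed complex submanifold of $\Sym^n(Y)$. So
$s_j^{-1}(\iota_j(Y))$ is an analytic subset of $X_j$ that contains $U_j$, and
hence is all of $X_j$. Consequently
\[
  F_j:=\iota_j^{-1}\circ s_j:X_j\to Y
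\]
is a holomorphic extension of $f_j$. It is proper because $s_j$, being a
restriction of $F$ to a closed subset of $X$, is proper. Finally, the holomorphic
maps $F$ and $x\mapsto\langle F_1(x_1),\dots,F_n(x_n)\rangle$ agree on $U$ by
\eqref{e:local}. By the identity theorem, they agree on $X$.
\end{proof}

\begin{proof}[The proof of Corollary~\ref{c:sym}]
Compose the given map with the proper map $X^n\to\Sym^n(X)$, and let
$F_1,\dots,F_n$ be as provided by Theorem~\ref{t:main}. The composition is
symmetric. For $j\neq1$, interchanging $x_1$ with $x_j$ and cancelling the other
entries gives
\[
  \langle F_1(s),F_j(t)\rangle=\langle F_1(t),F_j(s)\rangle
  \quad\forall s,t\in X.
\]
Since $F_1$ is proper, it is non-constant, so for each $s$ we can choose $t$ with
$F_1(t)\neq F_1(s)$. This forces $F_j(s)=F_1(s)$. Thus $\phi:=F_1$ is the desired
map.
\end{proof}

\begin{remark}
The relative compactness of $Y$ cannot simply be dropped from
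Theorem~\ref{t:main}. The map sending $(x_1,x_2)$ to the pair of roots of
$\lambda^2-x_1\lambda+x_2$ is a biholomorphism $\C^2\to\Sym^2(\C)$. If it split,
we would have $F_1(x_1)+F_2(x_2)=x_1$, and $F_2$ would be constant.
\end{remark}

\section{The proof of Theorem~\ref{t:complete}}\label{s:complete}

The following is Zwonek's argument for bounded linearly convex domains
\cite[Section~3.3]{Z}, with the functions $N_p$ in the place of affine functions.

\begin{proof}[The proof of Theorem~\ref{t:complete}]
Let $k$ be the Kobayashi pseudo-distance of $\Sym^n(Y)$. Given $A\neq B$ in
$\Sym^n(Y)$, choose a point $p\in Y$ whose multiplicities $m_A,m_B\geq0$ as an
entry of $A$ and of $B$ differ. Let $\psi$ be the product of the functions
$\chi_q$, where $q\neq p$ runs over the other entries of $A$ and $B$. The function
$\langle y_1,\dots,y_n\rangle\mapsto\sum_i\psi(y_i)$ is bounded and holomorphic on
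$\Sym^n(Y)$, and takes the distinct values $m_A\psi(p)$ and $m_B\psi(p)$ at $A$
and $B$. So $k$ is a distance.

Now let $\{A_\nu\}$ be a sequence in a closed $k$-ball with centre $A_0$. Passing
to a subsequence, we may assume that $A_\nu\to A\in K$. Suppose that $A$ has an
entry $p\in\partial Y$. For small $c>0$, the function $cN_p$ maps $\Sym^n(Y)$ into
the punctured unit disk $\disk^*$, and $cN_p(A_\nu)\to0$. The Kobayashi distance
$k_{\disk^*}$ of $\disk^*$ is its complete hyperbolic distance, so
\[
  k(A_0,A_\nu)\geq k_{\disk^*}\big(cN_p(A_0),cN_p(A_\nu)\big)\to\infty,
\]
which is a contradiction. Thus $A\in\Sym^n(Y)$. As $k$ is continuous, it follows
that closed $k$-balls are compact, and so $k$ is complete. Tautness follows from
Kiernan's theorem \cite{Ki} that every Kobayashi complete manifold is taut.
\end{proof}

\end{document}
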